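\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\title[An arcsine blowup profile for wave maps]{An arcsine blowup profile for six-dimensional wave maps into a negatively curved target}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Wei's theorem that smooth, compactly supported corotational data for wave maps on $\R^{1+6}$ can blow up in a complete target of pinched negative curvature. The similarity profile is $\arcsin(\sqrt{15}\,y/4)$, and on its range the target metric is elementary. A monotonicity identity reduces the sign of the curvature to the single inequality $224\log2>135$, so no computer verification is needed. Compact support is obtained by solving backward from the singular time and rescaling.
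\end{abstract}
\maketitle

\section{Introduction and main result}

A smooth map $U$ from Minkowski space $\R^{1+d}$ into a Riemannian manifold $(N,h)$ is a wave map if, in coordinates on $N$,
\begin{equation}\label{eq:wm}
 \partial_t^2U^i-\Delta U^i+\Gamma^i_{jk}(U)
 \bigl(\partial_tU^j\partial_tU^k-\nabla U^j\cdot\nabla U^k\bigr)=0,
\end{equation}
where $\Gamma^i_{jk}$ are the Christoffel symbols of $h$. Translations and dilations of spacetime take solutions to solutions. The conserved energy is supercritical with respect to dilations when $d\geq3$.

In that range, maps into spheres form self-similar singularities \cite{Shatah,BizonBiernat}. Negative curvature has a defocusing effect, but it does not always prevent this behavior. Cazenave, Shatah and Tahvildar-Zadeh \cite{CST} found an example with $d=7$, and Donninger and Glogi\'c \cite{DG} found explicit examples for all $d\geq8$. Wei \cite{Wei} recently reached $d=6$ by choosing the similarity profile first and computing the target from it. The profile in \cite{Wei} is a polynomial of degree $21$. The sign of the curvature then depends on a polynomial of degree $31$, whose positivity is verified by computer in exact arithmetic.

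The aim of this paper is a proof of Wei's theorem in which every step can be checked by hand.

\begin{theorem}[{\cite[Theorem~1.1]{Wei}}]\label{thm:main}
The space $\R^6$ carries a smooth, complete, rotationally symmetric metric $h$, with pole $p$, whose sectional curvatures satisfy
\begin{equation}\label{eq:pinch}
 -C\leq K_h\leq-c
\end{equation}
for some constants $0<c\leq C<\infty$, and which has the following property. There is a smooth corotational wave map $U:[0,1)\times\R^6\to(\R^6,h)$ whose data at $t=0$ equal $(p,0)$ outside a compact set, and for which
\begin{equation}\label{eq:rate}
 |d_xU(t,0)|_h=\frac{\sqrt6}{1-t}.
\end{equation}
In particular, these data have maximal forward smooth lifespan one.
\end{theorem}

Two ideas are taken from \cite{Wei}: recovering the target from the profile, and completing the target by extending its radial curvature. We carry out both in full, and no result of that paper is assumed. The simplifications are in the other two steps. First, we use an arcsine profile. The second derivative of the resulting nonlinearity changes sign only once, and for this reason the curvature needs to be tested only at the pole and on the light cone. This replaces the polynomial certificate. Second, we continue the self-similar solution up to the singular time and cut it off there. This replaces the auxiliary wave equation in eight dimensions, its continuation criterion, and the a priori bounds for it. The only facts about the Cauchy problem that we use are short-time existence and uniqueness in light cones.

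\section{Corotational reduction and similarity variables}\label{sec:reduction}

\subsection{Warped product targets}

Let $g:\R\to\R$ be smooth, odd, analytic near $0$ and positive on $(0,\infty)$, with $g'(0)=1$. In polar coordinates $z=\rho\vartheta$ on $\R^6$, put
\[
 h_g=\dd\rho^2+g(\rho)^2h_{\Sph^5},\qquad\text{that is,}\qquad
 (h_g)_{ij}=\delta_{ij}+\frac{g(\rho)^2-\rho^2}{\rho^4}
 \bigl(\rho^2\delta_{ij}-z_iz_j\bigr).
\]
Near the pole $p=0$ the quotient is an analytic function of $\rho^2$. Hence $h_g$ is a smooth metric on $\R^6$, and $(h_g)_{ij}(0)=\delta_{ij}$. By the curvature formulas for warped products \cite[Ch.~7]{ONeill}, every sectional curvature at radius $\rho>0$ is a convex combination of
\begin{equation}\label{eq:curv}
 -\frac{g''}{g}\qquad\text{and}\qquad-\frac{(g')^2-1}{g^2}.
\end{equation}
Multiplying $h_g$ by a positive constant divides these curvatures by that constant and leaves \eqref{eq:wm} unchanged.

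\subsection{The profile equation}

A map is corotational if $U(t,x)=\psi(t,r)x/r$, where $r=|x|$ and $\psi$ is real valued. For such maps into $(\R^6,h_g)$, the system \eqref{eq:wm} on $\{r>0\}$ is the standard scalar equation (see \cite{CST,DG})
\begin{equation}\label{eq:radial}
 \psi_{tt}-\psi_{rr}-\frac5r\psi_r+\frac5{r^2}F(\psi)=0,
 \qquad F=gg'.
\end{equation}
For $\psi=Q(y)$ with $y=r/(1-t)$, this becomes
\begin{equation}\label{eq:profile}
 (1-y^2)y^2Q''+(5-2y^2)yQ'=5F(Q).
\end{equation}
We also use the reciprocal variable $\eta=(1-t)/r$, which stays regular at $t=1$. For $\psi=q(\eta)$ we have $r^2\psi_{tt}=q''$, $r\psi_r=-\eta q'$ and $r^2\psi_{rr}=\eta^2q''+2\eta q'$, so \eqref{eq:radial} becomes
\begin{equation}\label{eq:exterior}
 (1-\eta^2)q''+3\eta q'+5F(q)=0.
\end{equation}

\section{The arcsine profile and its curvature}\label{sec:profile}

\subsection{An endpoint criterion}

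Given an increasing profile $Q$, equation \eqref{eq:profile} determines $F$ on the range of $Q$, and $g^2$ is then a primitive of $2F$. The next lemma reads the sign of $g''/g$ from $F$.

\begin{lemma}[Endpoint criterion]\label{lem:criterion}
Let $F$ be odd and analytic near $[-L,L]$, with $F'(0)=1$ and $F>0$ on $(0,L]$. Put $G(\rho)=2\int_0^\rho F(s)\,\dd s$, and assume that
\begin{enumerate}
\item[(i)] for some $\rho_0\in(0,L]$, we have $F''>0$ on $(0,\rho_0)$ and $F''<0$ on $(\rho_0,L)$;
\item[(ii)] $F'''(0)>0$ and $G(L)F'(L)>F(L)^2$.
\end{enumerate}
Then $g(\rho)=\rho\sqrt{G(\rho)/\rho^2}$ is odd and analytic near $[-L,L]$, with $g'(0)=1$ and $gg'=F$. Moreover, $g''/g$ is even, analytic and positive near $[-L,L]$.
\end{lemma}

\begin{proof}
The even analytic function $G(\rho)/\rho^2$ is positive on $[-L,L]$ and equals $1$ at $0$. This gives all the assertions except the positivity of $g''/g$. Set
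\[
 W=GF'-F^2=g^3g''.
\]
Since $G'=2F$, we have
\[
 W'=GF''.
\]
By (i), $W$ increases strictly from $W(0)=0$ on $[0,\rho_0]$ and decreases on $[\rho_0,L]$. By (ii), $W(L)>0$. Hence $W>0$, and so $g''/g>0$, on $(0,L]$. At the origin $g''/g$ takes the value $g'''(0)=F'''(0)/4>0$. Evenness and continuity finish the proof.
\end{proof}

\subsection{The choice of profile}

From now on,
\begin{equation}\label{eq:Q}
 a=\frac{\sqrt{15}}4,\qquad Q(y)=\arcsin(ay),\qquad L=Q(1).
\end{equation}
Thus $\cos L=1/4$ and $\tan L=\sqrt{15}$. Writing $\rho=Q(y)$ for $|y|<1/a$, we have
\[
 y^2=\tfrac{16}{15}\sin^2\rho,\qquad yQ'=\tan\rho,\qquad y^2Q''=\tan^3\rho.
\]
The left side of \eqref{eq:profile} is therefore
\[
 \tan^3\rho+5\tan\rho-\tfrac{16}{15}\sin^2\rho\,(\tan^3\rho+2\tan\rho).
\]
Now $\sin^2\rho\,(\tan^3\rho+2\tan\rho)=\tan^3\rho+\tan\rho-\sin\rho\cos\rho$. Hence $Q$ solves \eqref{eq:profile} on $|y|<1/a$ with the nonlinearity
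\begin{equation}\label{eq:F}
 F_{\loc}(\rho)=\frac{16\sin\rho\cos\rho+59\tan\rho-\tan^3\rho}{75},
 \qquad |\rho|<\frac\pi2.
\end{equation}

\begin{proposition}\label{prop:check}
The function $F_{\loc}$ satisfies the hypotheses of Lemma~\ref{lem:criterion}.
\end{proposition}

\begin{proof}
Write $F=F_{\loc}$. It is odd and analytic, and it is positive on $(0,L]$ because $\tan^2\rho\leq15<59$ there. Let $u=\sec^2\rho$, which increases from $1$ to $16$ on $[0,L]$ and satisfies $u'=2u\tan\rho$. Integrating \eqref{eq:F} once and differentiating it twice, we find
\begin{align*}
 75\,G&=16\sin^2\rho+60\log u-\tan^2\rho,\\
 75\,F'&=32u^{-1}-16+62u-3u^2,\\
 75\,F''&=4u\tan\rho\,\bigl(31-3u-16u^{-2}\bigr).
\end{align*}
In particular $F'(0)=1$ and $F'''(0)=48/75>0$. The factor $31-3u-16u^{-2}$ is strictly concave in $u$, positive at $u=1$ and negative at $u=16$. It therefore has exactly one zero in $(1,16)$, which proves (i). At $\rho=L$,
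\[
 G(L)=\frac{16}5\log2,\qquad F'(L)=\frac{14}5,\qquad F(L)=\frac35\sqrt{15}.
\]
Since $\log2>2/3$, we obtain
\[
 G(L)F'(L)-F(L)^2=\frac{224\log2-135}{25}>0,
\]
which completes (ii).
\end{proof}

\section{The complete target and the singular solution}\label{sec:completion}

\subsection{Extension of the metric}

This step follows \cite[Section~4.1]{Wei}. Let $g_{\loc}$ be the function that Lemma~\ref{lem:criterion} associates with $F_{\loc}$. Using a cutoff, choose a smooth, even, positive function $k$ on $\R$ that equals $g_{\loc}''/g_{\loc}$ near $[-L,L]$ and equals $1$ outside a compact set. Then $c_0\leq k\leq C_0$ for some positive constants $c_0,C_0$. Define $g$ on $\R$ by the linear problem
\[
 g''=kg,\qquad g(0)=0,\qquad g'(0)=1.
\]
By uniqueness, $g$ is odd and equals $g_{\loc}$ near $[-L,L]$. On the positive axis $g'$ increases as long as $g$ is positive, so
\begin{equation}\label{eq:lower}
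 g'(\rho)\geq1,\qquad g(\rho)\geq\rho\qquad(\rho\geq0).
\end{equation}
Thus $h_g$ dominates the Euclidean metric and is complete. For $\rho>0$,
\[
 \frac{g'(\rho)^2-1}{g(\rho)^2}
 =\frac{\int_0^\rho k\,gg'\,\dd s}{\int_0^\rho gg'\,\dd s}\in[c_0,C_0].
\]
By \eqref{eq:curv}, and by continuity at the pole, all sectional curvatures of $h_g$ lie in $[-C_0,-c_0]$. Our target metric is
\begin{equation}\label{eq:h}
 h=a^{-2}h_g,
\end{equation}
where the factor only serves to normalize the constant in \eqref{eq:rate}. It is complete and rotationally symmetric, and it satisfies \eqref{eq:pinch} with $c=a^2c_0$ and $C=a^2C_0$.

\subsection{The self-similar solution outside the cone}

\begin{lemma}\label{lem:exterior}
On $\Omega=\{(t,x):t<1+|x|\}$ there is a smooth corotational wave map $U_*$ into $(\R^6,h)$ such that
\begin{equation}\label{eq:cone}
 U_*(t,x)=\arcsin\Bigl(\frac{a|x|}{1-t}\Bigr)\frac{x}{|x|}
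 \qquad(0<|x|\leq1-t).
\end{equation}
\end{lemma}

\begin{proof}
We have $F=gg'=F_{\loc}$ near $[-L,L]$. Hence $q(\eta)=Q(1/\eta)$ is a smooth solution of \eqref{eq:exterior} on $(\eta_0,\infty)$ for some $\eta_0\in(a,1)$. On $(-1,1)$ that equation is regular, and along any solution the quantity
\[
 E=(1-\eta^2)(q')^2+5g(q)^2
\]
satisfies
\[
 E'=-8\eta(q')^2,\qquad\text{so that}\qquad |E'|\leq\frac{8E}{1-\eta^2}.
\]
By \eqref{eq:lower}, $g(q)^2\geq q^2$. Gronwall's inequality therefore prevents $q$ and $q'$ from becoming unbounded at any point of $(-1,1)$. So $q$ extends to a smooth solution on $(-1,\infty)$.

On $\Omega$, put $U_*(t,x)=q((1-t)/|x|)\,x/|x|$ for $x\neq0$, and $U_*(t,0)=0$. This map satisfies \eqref{eq:cone}, and it is smooth at $x=0$ because $Q(y)/y$ is analytic in $y^2$. It solves \eqref{eq:wm} for $x\neq0$, and hence on all of $\Omega$ by continuity.
\end{proof}

Continuation of a profile beyond the light cone is familiar for spherical targets; compare \cite{Bizon}. What we need from it is that $\Omega$ contains the whole slice $\{t=1\}$ except the origin.

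\subsection{Localization at the singular time}

In the global coordinates $z$, equation \eqref{eq:wm} is a semilinear wave system with a smooth nonlinearity, and $U=0$ is a solution. We use two classical facts about such systems, valid in both time directions (see \cite[Ch.~I]{Sogge} and \cite[Ch.~16]{Taylor}).
\begin{enumerate}
\item[(E)] Smooth, compactly supported data at a time $t_0$ have a smooth solution on $[t_0-\delta,t_0+\delta]\times\R^6$ for some $\delta>0$.
\item[(U)] Consider the closed solid cone with vertex $(t_1,x_1)$ and base $\{t_0\}\times\{|x-x_1|\leq|t_1-t_0|\}$. Two smooth solutions on this cone with the same Cauchy data on its base are equal.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $h$ as in \eqref{eq:h}. Fix a smooth radial function $\chi$ on $\R^6$ that is supported in $\{1\leq|x|\leq6\}$ and equals $1$ on $\{2\leq|x|\leq5\}$. By (E), for some $\delta\in(0,1]$ there is a smooth wave map $V$ on $[1-\delta,1]\times\R^6$ with
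\[
 (V,\partial_tV)|_{t=1}=(\chi U_*,\chi\,\partial_tU_*)|_{t=1}.
\]
By (U), throughout this time interval,
\begin{equation}\label{eq:overlap}
 V=U_*\quad\text{for }3<|x|<4,\qquad V=0\quad\text{for }|x|\geq7.
\end{equation}
Every $A\in O(6)$ is an isometry of $h$, so $A^{-1}V(t,Ax)$ is a wave map with the same data as $V$. Thus $V(t,Ax)=AV(t,x)$ by (U). In particular $V(t,x)$ is fixed by the stabilizer of $x$. It is therefore a multiple of $x$, with a factor depending only on $t$ and $|x|$, and $V$ is corotational.

In view of \eqref{eq:overlap}, the formulas $\widetilde U=U_*$ for $|x|<4$ and $\widetilde U=V$ for $|x|>3$ define a smooth corotational wave map on $[1-\delta,1)\times\R^6$. We dilate it about the point $(1,0)$:
\[
 U(t,x)=\widetilde U\bigl(1-\delta(1-t),\,\delta x\bigr),\qquad 0\leq t<1.
\]
Then $U$ is a smooth corotational wave map on $[0,1)\times\R^6$, and $U=p$ for $|x|\geq7/\delta$. So its data at $t=0$ equal $(p,0)$ outside a compact set.

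The right side of \eqref{eq:cone} is invariant under this dilation, so $U$ is given by that formula for $0<|x|\leq1-t$. Hence $d_xU(t,0)=a(1-t)^{-1}\mathrm{Id}$. Since $h_{ij}(0)=a^{-2}\delta_{ij}$, the Hilbert--Schmidt norm of this differential is $\sqrt6/(1-t)$, which is \eqref{eq:rate}. By (U), any smooth solution with the same initial data agrees with $U$ for $t<1$. By \eqref{eq:rate}, it cannot be smooth at $(1,0)$. The maximal forward lifespan is thus one.
\end{proof}

\section{Concluding remarks}

The profile \eqref{eq:Q} works without change in every dimension $d=n+1\geq6$. Replacing $5$ by $n$ in \eqref{eq:profile} gives
\begin{align*}
 15nF&=16\sin\rho\cos\rho+(15n-16)\tan\rho-\tan^3\rho,\\
 15nF''&=2u\tan\rho\,\bigl(15n-13-6u-32u^{-2}\bigr).
\end{align*}
The last factor is again strictly concave and positive at $u=1$. The endpoint condition becomes $4(n-1)(16n-66)\log2>15(n-2)^2$, which follows from $\log2>2/3$ on expanding both sides in powers of $n-5$. In Lemma~\ref{lem:exterior} one takes $E=(1-\eta^2)(q')^2+ng(q)^2$, for which $E'=-2(n-1)\eta(q')^2$. The rest of the argument is the same, and Theorem~\ref{thm:main} holds with $6$ replaced by $d$.

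Our initial data are explicit only on the unit ball, since outside it they come from Lemma~\ref{lem:exterior} and the backward evolution. We make no claim about stability of the blowup, about targets of constant curvature, or about dimensions $3\leq d\leq5$.

\end{document}
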